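\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Long-distance perfect state transfer on bounded degree trees\\ with a potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a potential on the vertices can produce exact quantum state transfer over arbitrarily long distances in graphs of bounded degree, with every edge weight equal to 1. More precisely, there is an absolute constant $\Delta$ such that, for every even $d$, some tree of maximum degree at most $\Delta$ has a rational potential inducing perfect state transfer between two leaves at distance $d$. Without a potential, the transfer distance is bounded in terms of the degree, and no tree on more than three vertices has perfect state transfer. With a potential, transfer between the ends of a long path is still impossible. Our trees answer a question of Coutinho, Juliano and Spier about decorated paths. By taking products we also obtain graphs of bounded degree with perfect state transfer at every distance.
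\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph with adjacency matrix $A_G$, and let $Q$ be a real diagonal matrix, called a \emph{potential}. The state of a quantum particle on $G$ evolves according to
\begin{equation}\label{eq:schrod}
\frac{d}{d\tau}\varphi_\tau=iH\varphi_\tau,\qquad H=A_G+Q .
\end{equation}
We write $\1_u$ for the indicator vector of a vertex $u$.

\begin{definition}
There is \emph{perfect state transfer} between distinct vertices $u$ and $v$ if $e^{i\tau H}\1_u$ is a scalar multiple of $\1_v$ for some time $\tau$.
\end{definition}

\begin{rem}
Equation \eqref{eq:schrod} governs a single excitation in a network of spins with equal $XX$ couplings along the edges and a static magnetic field at each vertex. Such networks have been proposed as wires for quantum information \cite{bose,christandl}. A wire should be long, while each spin can be coupled to only a bounded number of others. Kay \cite{kay} singles out the degree as a basic obstacle to using uniformly coupled networks in this way.
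\end{rem}

When $Q=0$ this obstacle cannot be overcome. Godsil \cite{godsil} showed that only finitely many connected graphs of given maximum degree have perfect state transfer, and the transfer distance is at most twice the maximum degree (see \cite{kay}). Coutinho, Juliano and Spier \cite{trees} proved that the only trees with perfect state transfer are $P_2$ and $P_3$.

Casaccino, Lloyd, Mancini and Severini \cite{casaccino} conjectured that a potential would yield perfect wires of any length. Kempton, Lippner and Yau \cite{kly} disproved this for paths: on four or more vertices, no potential induces perfect state transfer between the endpoints. They also showed that a suitable potential always works for two non-adjacent vertices with the same neighbors. This gives distance 2, and Cartesian products increase the distance only in proportion to the degree. Potentials do give \emph{approximate} transfer along long paths \cite{kly2,lippnershi}. To our knowledge, it has remained open whether exact transfer at unbounded distance is possible in bounded degree. We show that it is.

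\paragraph{Trees:} Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $\Delta$ such that for every even $d\ge2$ there is a tree of maximum degree at most $\Delta$, and a rational potential on it, with perfect state transfer between two leaves at distance $d$.
\end{theorem}

Each of our trees is a path with rooted trees attached symmetrically about its midpoint. Coutinho, Juliano and Spier \cite[Section 7]{decorated} asked whether their impossibility theorem for such decorated paths and the path theorem of \cite{kly} have a common generalization to weighted decorations, or whether there is a counterexample. Theorem~\ref{thm:main} gives counterexamples of every even length in which only loops are weighted. The theorem is an existence result. The constant $\Delta$ is very large, and we give no useful bound on the size of the tree or on the transfer time.

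\paragraph{Prescribing the spectrum:} Perfect state transfer requires the eigenvalues seen from $u$ to lie in an arithmetic progression. For vertices with the same neighbors, the potential has as many parameters as there are conditions, and \cite{kly} applies the inverse function theorem. For a symmetric graph with $u$ and $v$ far apart there are too few parameters. We make up for this with discrete choices. In Section~\ref{sec:green} we show that every rational function with integer coefficients and a certain shape comes from a forest of bounded degree. The closest earlier result of this kind that we know is Salez's theorem \cite{salez} that every totally real algebraic integer is a tree eigenvalue, which uses the same recursion but does not bound the degree. In Section~\ref{sec:rational} we show that attaching two such forests to a root can make all eigenvalues seen from the root rational. Section~\ref{sec:trees} iterates this operation.

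\paragraph{Graph products:} The last section removes the parity restriction, at the price of leaving the class of trees.

\begin{corollary}\label{cor:all}
There is an absolute constant $\Delta'$ such that for every $d\ge1$ some connected graph of maximum degree at most $\Delta'$ has a rational potential inducing perfect state transfer at distance $d$.
\end{corollary}

\section{Preliminaries}

Congruences modulo 4 will refer to rational numbers with odd denominator. We need only the following case of the usual spectral criterion (compare \cite[Section 2]{kly}).

\begin{lemma}\label{lem:pst}
Suppose $\1_u+\1_v$ is a sum of eigenvectors of $H$ with rational eigenvalues $\equiv0\pmod 4$, and $\1_u-\1_v$ is a sum of eigenvectors with rational eigenvalues $\equiv2\pmod4$. Then there is perfect state transfer between $u$ and $v$ at an odd multiple of $\pi/2$.
\end{lemma}
\begin{proof}
Let $\tau$ be $\pi/2$ times an odd common denominator of these eigenvalues. Then $e^{i\tau H}$ fixes $\1_u+\1_v$ and negates $\1_u-\1_v$.
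\end{proof}

A \emph{Stieltjes function} is a finite sum $h=\sum_j w_j/(x-z_j)$ with distinct real poles $z_j$ and positive \emph{weights} $w_j$. Its \emph{mass} is $\sum w_j$, and its $t$th \emph{moment} is the coefficient of $x^{-t}$ in its expansion at infinity. If $g$ is a Stieltjes function of mass 1, then it has exactly one zero $\zeta$ between any two consecutive poles, and $1/g=x-a-h$, where $h$ is the Stieltjes function with poles $\zeta$ and weights $-1/g'(\zeta)$. Conversely, $1/(x-a-h)$ is a Stieltjes function of mass 1 whenever $h$ is a Stieltjes function and $a$ is real.

We use four absolute constants, chosen in this order: $F=100$, a small $\ep>0$, a large power of two $S$, and a large even integer $N$. Constants implied by $O(\cdot)$ are independent of $\ep$ and $S$, except in Steps 2--5 of Section~\ref{sec:proof}. The letters $c,C$ denote positive constants that may depend on $\ep$ but not on $S$. The symbol $O(x^{-t})$ always refers to the order at $x=\infty$. Many estimates are made in \emph{normalized units}, in which $h(x)$ is replaced by $h(Sx)/S$, so that poles are divided by $S$ and weights by $S^2$. Integrality always refers to the original units.

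It is convenient to give every edge weight $1/N$, so that $H=N^{-1}A_G+Q$. Multiplying by $N$ at the end restores unit weights. The \emph{Green function} of a tree with root $o$ is $g=(xI-H)^{-1}_{o,o}$, a Stieltjes function of mass 1. If $g_y$ are the Green functions of the subtrees rooted at the children $y$ of $o$, then the Schur complement formula gives
\begin{equation}\label{eq:rec}
1/g=x-Q(o)-N^{-2}\sum_y g_y .
\end{equation}

The next three lemmas are elementary. The second is the familiar nearest plane rounding \cite{babai}.

\begin{lemma}\label{lem:interp}
Let $x_1<\dots<x_t$ have gaps at least $1/2$, and let $U=\prod(x-x_i)$. Then $|U'(x_i)|\ge4^{1-t}(t-1)!$. If $|x_i-i|\le1/4$ for all $i$, then every polynomial $f$ of degree less than $t$ satisfies
\[ |f(x)|\le16^t\,2^{|x|}\max_i|f(x_i)|\qquad(x\in\mathbb C). \]
\end{lemma}
\begin{proof}
We have $|U'(x_i)|\ge2^{1-t}(i-1)!(t-i)!\ge4^{1-t}(t-1)!$. For the second claim, use Lagrange interpolation and $\prod_{j\ne i}|x-x_j|\le\prod_{j=1}^{t-1}(|x|+\frac54+j)\le2^{|x|+t+2}(t-1)!$.
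\end{proof}

\begin{lemma}\label{lem:round}
Let $q=\prod_{j=1}^m(x-z_j)$, where the $z_j$ form a monotone sequence with gaps at least $S/2$, and let $1\le a\le m$. For every real polynomial $s$ of degree at most $m-a$ there is $\tilde s\in\Z[x]$ of degree at most $m-a$ such that the residue of $(s-\tilde s)/q$ at $z_j$ has absolute value at most
\[ \frac{2\,(4/S)^{b-1}}{(b-1)!},\qquad b=\max(a,j). \]
\end{lemma}
\begin{proof}
The polynomials $\prod_{i>t}(x-z_i)$, $a\le t\le m$, are monic of degrees $m-a,\dots,0$. Choosing the coefficients of $\tilde s$ from the top down, we can make all coordinates of $s-\tilde s$ in this basis at most 1 in absolute value. By Lemma~\ref{lem:interp} the residue is then at most $\sum_{t\ge b}(4/S)^{t-1}/(t-1)!$.
\end{proof}

\begin{lemma}\label{lem:quot}
Let $x_j$ be finitely many real points at mutual distance at least $1/2$, and put $f=\sum a_j/(x-x_j)$ and $g=1+\sum b_j/(x-x_j)$ with $a_j,b_j$ real. Let $\alpha=\sum|a_j|$, and suppose $\beta=\sum|b_j|\le1/100$. Then $g=\prod(x-z_j)/(x-x_j)$ and $f/g=\sum w_j/(x-z_j)$, with real numbers
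\[ z_j=x_j-b_j(1+O(\beta)),\qquad w_j=a_j(1+O(\beta))+O(\alpha|b_j|). \]
\end{lemma}
\begin{proof}
Let $f_j,g_j$ be $f,g$ with the $j$th term removed. On the disc $|x-x_j|\le1/4$ we have $|g_j-1|\le4\beta$, $g_j'=O(\beta)$ and $f_j=O(\alpha)$. By Rouch\'e's theorem $b_j+(x-x_j)g_j$ has exactly one zero $z_j$ there, which must be real. The residue of $f/g$ at $z_j$ is the value at $z_j$ of $(a_j+(x-x_j)f_j)/(g_j+(x-x_j)g_j')$.
\end{proof}

\section{Trees with a prescribed Green function}\label{sec:green}

\begin{definition}
A Stieltjes function is \emph{realizable} if it equals $N^{-2}\sum_y g_y$, where the $g_y$ are Green functions of rooted trees with rational potentials in which every vertex has at most $N^2S^2$ children. The number of these trees is $N^2$ times the mass.
\end{definition}

For an increasing sequence $z=(z_1,z_2,\dots)$ put
\[ W_j(z)=S^2\ep^j\prod_{s<j}\Bigl(\frac{z_j-z_s}{S}\Bigr)^{-2/F}. \]

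\begin{definition}
A \emph{ladder} is a Stieltjes function $\sum_{j=1}^m w_j/(x-z_j)$ such that, for some real $z_*$ and all $j$,
\[ |z_j-z_*-Sj|\le S/5\qquad\text{and}\qquad W_j(z)/10\le w_j\le10\,W_j(z). \]
\end{definition}

The condition on the poles implies
\begin{equation}\label{eq:W}
S^2(\ep/2)^j\,j^{-2j/F}\le W_j(z)\le S^2(2\ep)^j .
\end{equation}
Thus the weights decay quickly, but far more slowly than the errors in Lemma~\ref{lem:round}.

\begin{theorem}\label{thm:ladder}
Every ladder $\rho/q$ with $\rho,q\in\Z[x]$, where $q=\prod(x-z_j)$, is realizable.
\end{theorem}

We build the trees from the root down by inverting \eqref{eq:rec}. The weights keep their shape provided each generation removes $F$ poles. Inversion removes one pole, and we arrange for each subtree to ignore $F-1$ more.

\begin{proof}
We proceed in rounds, indexed by $a=1,1+F,1+2F,\dots$. A round starts with a Stieltjes function $f=\rho/q$, where $q\in\Z[x]$ is monic and $\rho\in N^{-1}\Z[x]$. Its first pole, the \emph{head}, carries a label in $(a-F,a]$. The other poles, the \emph{tail}, carry the labels $a+1,\dots,m$. The first round starts with the given ladder. In each round we write
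\begin{equation}\label{eq:roundstep}
f=N^{-2}\sum_y g_y,\qquad 1/g_y=x-Q_y-f_y,\qquad f_y=\sum_i f_{y,i},
\end{equation}
where $Q_y\in\Z$, the mass of $f_y$ is at most $S^2$, and each $f_{y,i}$ starts a new round. If all $f_{y,i}$ are realizable, then so is $f$, by \eqref{eq:rec}.

Let $z_j^\circ$ be the poles of the given ladder, and put
\[ R_j(a)=\prod_{a<s<j}\Bigl(\frac{z_j^\circ-z_s^\circ}{z_{j+1}^\circ-z_s^\circ}\Bigr)^{2/F}\le1 . \]
We maintain the following bounds in normalized units. Here $K$ is a large constant independent of $\ep$, and $c_1,c_2>0$ depend on $\ep$.
\begin{enumerate}
\item[(I1)] The pole labeled $j$ is within $1/20$ of $z_j^\circ$, and within $2^{a-j}/20$ if $j>a$.
\item[(I2)] $K^{-1}\ep R_j(a)\le w_{j+1}/w_j\le K\ep R_j(a)$ for $a<j<m$.
\item[(I3)] $c_1\le w_{a+1}/w_{\rm head}\le K\ep$ and $c_2\le w_{\rm head}\le1$.
\end{enumerate}
They hold in the first round. The product of the $R_j(a)$ over $a<j<a+t$ telescopes and is at least $(4^tt!)^{-2/F}$. Hence the $t$th weight of $f$ is at least $c^t\,t!^{-2/F}$ and at most $(K\ep)^{t-1}w_{\rm head}$.

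Call a modification \emph{negligible} if it fixes the poles and multiplies the $t$th weight by $1+o(1)t^{-2}$, where $o(1)\to0$ as $S\to\infty$, uniformly in $t$, $a$ and $m$. In Steps 1--5 we assume that the tail has at least $2F$ poles.

\paragraph{Step 1: moving $F$ zeros to integers.}
In normalized units, the first $F$ zeros $\zeta_l$ of $f$ are at distance at least $c$ from its poles, and $f',f''$ are bounded by $C$ near them. Let $\eta=S^{-1/2}$, and choose $\theta_l^\pm\in S^{-1}\Z$ within $\eta^2$ of $\zeta_l\pm\eta$. Let $\phi$ be the rational function that vanishes at infinity, has at most simple poles at the first $2F$ poles of $f$ and no others, and satisfies $\phi(\theta_l^\pm)=\mp f(\theta_l^\pm)/2$. For each $l$, both prescribed values are within $C\eta^2$ of $-\eta f'(\zeta_l)/2$. So these values and their divided difference are at most $C\eta$. The $F$ pairs of points are at distance at least $c$ from each other, so Newton interpolation shows that the residues of $\phi$ are at most $C\eta$. Thus $f^\pm=f/2\pm\phi$ are negligible modifications of $f/2$, and $f^\pm(\theta_l^\pm)=0$.

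In the original units $\Theta^\pm=\prod_l(x-\theta_l^\pm)$ lies in $\Z[x]$, and $f^\pm=\Theta^\pm s^\pm/q$ with real polynomials satisfying
\[ \rho=\Theta^+s^++\Theta^-s^-,\qquad\deg s^\pm\le\deg q-F-1 . \]
The resultant of $\Theta^+$ and $\Theta^-$, and the numbers $(\Theta^\pm)'(\theta_l^\pm)$, are non-zero integers bounded in terms of $S$. We take $N$ divisible by all their possible values. Dividing $\rho$ by $\Theta^+\Theta^-$ and applying B\'ezout's identity to the remainder, we get a solution of the displayed equation in $N^{-2}\Z[x]$. The real solution differs from it by $(\Theta^-s,-\Theta^+s)$, where $\deg s\le\deg q-2F-1$. Round $s$ by Lemma~\ref{lem:round}. The $t$th weight of $f^\pm$ changes by
\[ O\bigl((St)^{2F}(4/S)^{b-1}/(b-1)!\bigr),\qquad b=\max(2F+1,t). \]
That weight is at least $S^2c^tt!^{-2/F}$, so the change is negligible. We may therefore assume $s^\pm\in N^{-2}\Z[x]$.

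\paragraph{Step 2: dividing among the children.}
Fix a sign and drop it from $\Theta$ and $s$. Let $\kappa$ be the leading coefficient of $N^2s$, a positive integer. For $0<y<\kappa$, round the non-leading part of $yN^2s/\kappa$ by Lemma~\ref{lem:round}. For $y=0$ and $y=\kappa$ no rounding is needed. Consecutive differences are monic polynomials $s_1,\dots,s_\kappa\in\Z[x]$ with sum $N^2s$. Put $g_y=\Theta s_y/q$. Its $t$th weight differs from that of $f^\pm/\mathrm{mass}(f^\pm)$ by
\[ O\bigl((St)^{F}(4/S)^{b-1}/(b-1)!\bigr),\qquad b=\max(F+2,t), \]
which is again negligible. Using both signs, we obtain the first equation of \eqref{eq:roundstep}.

\paragraph{Step 3: inverting.}
Polynomial division gives $1/g_y=x-Q_y-f_y$ with $Q_y\in\Z$ and $f_y=\rho_y/(\Theta s_y)$, where $\rho_y\in\Z[x]$. The first $F$ poles of $f_y$ are the integers $\theta_l$.

To estimate $f_y$, use normalized units and, in this step only, number the poles of $g_y$ as $z_0<z_1<\cdots$. Their weights $\omega_t$ sum to 1 and satisfy $\omega_t\le(2K\ep)^t$. Put $b_t=\omega_t(z_t-z_0)$ and $\beta=\sum b_t$. Then
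\[ G:=(x-z_0)g_y=1+\sum_{l\ge1}\frac{b_l}{x-z_l}. \]
By Lemma~\ref{lem:quot}, the poles of $f_y$ are $\zeta_t=z_t+O(b_t)$ for $t\ge1$, and we give $\zeta_t$ the label of $z_t$. If $G_t$ denotes $G$ without its $t$th term, the weight at $\zeta_t$ is
\[ w_t'=-\frac1{g_y'(\zeta_t)}=\frac{b_t(\zeta_t-z_0)}{G_t(\zeta_t)^2-b_tG_t'(\zeta_t)} . \]
Compare each $1/(\zeta_t-z_l)$ with $1/(\zeta_t-z_0)$. When $K\ep$ is small, the total error in $G_t(\zeta_t)$ is $O\bigl(\sum_{l\ne t}2^{-l}l^2/(t|t-l|)\bigr)=O(t^{-2})$. Hence $G_t(\zeta_t)=1+\beta/(z_t-z_0)+O(t^{-2})$, and this number lies in $[1/2,2]$. It follows that $w_t'$ is within a bounded factor of $t^2\omega_t$, and
\begin{equation}\label{eq:ratio}
\log\frac{w'_{t+1}}{w'_t}=\log\frac{\omega_{t+1}}{\omega_t}+\frac{2(z_{t+1}-z_t)}{t}+O(t^{-2}).
\end{equation}
These implied constants do not depend on $K$, provided $K\ep$ is small. The normalized mass of $f_y$ is $O(K\ep)\le1$, as required.

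\paragraph{Step 4: separating the first $F$ poles.}
Return to the original units. Write $f_y=\sum_{i=1}^F\mu_i/(x-\theta_i)+f_*$, and put $\mu=\sum\mu_i$ and
\[ f_{y,i}=\frac{\mu_i}{x-\theta_i}+\frac{\mu_i}{\mu}f_* . \]
Then $s_yf_{y,i}=\frac{\rho_y(\theta_i)}{\Theta'(\theta_i)(x-\theta_i)}+\sigma_i$, where $\sigma_i$ is a real polynomial of degree less than $\deg s_y$. The sum of the $\sigma_i$ is the polynomial part of $\rho_y/\Theta$, which lies in $\Z[x]$. Round $\sigma_1,\dots,\sigma_{F-1}$ by Lemma~\ref{lem:round}, and change $\sigma_F$ so as to preserve the sum. This is negligible. Each $f_{y,i}$ now has denominator $(x-\theta_i)s_y$ and numerator in $N^{-1}\Z[x]$.

\paragraph{Step 5: checking the bounds.}
Fix a label $j$ in the tail and let $t=j-a$. This number decreases by $F$ in each round. In one round the pole labeled $j$ moves by $O(t(2K\ep)^t)$ in normalized units, and summing over the rounds gives (I1). For $t>F$ we have
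\[ \log\frac{R_j(a+F)}{R_j(a)}=\frac{2(z_{j+1}^\circ-z_j^\circ)}{t}+O(t^{-2}). \]
By \eqref{eq:ratio}, one round therefore changes $\log\bigl(w_{j+1}/(\ep R_j(a)w_j)\bigr)$ by $O(t^{-2})$. The total over all rounds is bounded independently of $K$ and $\ep$, so (I2) persists if $K$ is large enough.

By (I2) and \eqref{eq:ratio}, the ratios $w'_{t+1}/w'_t$ with $t\le F$ lie between $\ep/O(K)$ and $O(K\ep)$. Up to a negligible change, the new ratio in (I3) is $w'_{F+1}/(w'_1+\dots+w'_F)$. It is thus at most $K\ep$ and at least a constant $c_1$ depending only on $K$ and $\ep$. The new head weight is one of $w'_1,\dots,w'_F$. It is at most 1, and at least a constant $c_2$ depending only on $c_1$, $K$ and $\ep$. This proves (I3).

\paragraph{Step 6: the last rounds.}
Once the tail has fewer than $2F$ poles, omit Steps 1 and 4, and take $\Theta=1$ in Step 2. The rounding error in the weights of $g_y$ is then $O(1/S)$. Each round removes one pole and changes the ratios of consecutive weights by bounded factors. There are at most $2F$ such rounds. So, in normalized units, the ratios stay between $c$ and $O(K\ep)$, the masses stay between $c$ and 1, and the poles move by $O(K\ep)$ in total. Steps 2 and 3 therefore continue to apply. We end with functions $w/(x-z)$, where $z\in\Z$ and $N^2w\in\Z$, and these are realized by one-vertex trees.
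\end{proof}

\begin{rem}\label{rem:shift}
If $h(x)$ is realizable, then so are $h(x-\gamma)$ for $\gamma\in\Q$, and $-h(-x)$. By \eqref{eq:rec}, it suffices to add $\gamma$ to the potentials, or to negate them.
\end{rem}

\section{Making the spectrum rational}\label{sec:rational}

Our potentials will have denominators, and we first describe the denominators that we allow. Let $p$ be a prime, let $\gamma\in\Q$ have $|\gamma|_p=p$, and let $0\le e\le a$. Say that $f\in\Q[x]$ has \emph{type} $(a,e)$ if it is a combination, with $p$-integral coefficients, of the polynomials $x^i(x-\gamma)^j$ with $i\le a-e$ and $j\le e$. Its \emph{reduction} is
\[ \bar f(y)=\gamma^{e-a}f(\gamma+y)\bmod p\ \in\FF_p[y]. \]
Under multiplication, types add and reductions multiply. An integer translation preserves the type and translates the reduction. A polynomial of type $(a-1,e)$ also has type $(a,e)$, with reduction zero. If $f$ is monic of degree $a$, then $\bar f$ is monic of degree $e$, and $p^ef$ is $p$-integral and non-zero modulo $p$.

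\begin{definition}
A pair $(A,B)$ of monic polynomials in $\Q[x]$ with $\deg A=\deg B+1$ is \emph{tame} if for every prime $p$ there are $\gamma$ as above and an \emph{exponent} $e=e_p$ such that $A$ has type $(\deg A,e)$, $B$ has type $(\deg B,e)$, and $\bar A$ has $e$ distinct roots in $\FF_p$. We also require $e_p=0$ when $p\mid N$.
\end{definition}

The exponent is zero exactly when $A$ and $B$ are $p$-integral. This section is devoted to the following theorem.

\begin{theorem}\label{thm:rational}
For every $\eta\in(0,1]$ there is $L$ with the following property. Let $h_0$ be a Stieltjes function of mass 1 whose poles are rational, $\equiv2\pmod4$, larger than $L$, and at distance at least $\eta$ from $S\Z$. Suppose $x-h_0=A_0/B_0$ in lowest terms, with $(A_0,B_0)$ tame.

Then for every sufficiently large multiple $n$ of 10 there are realizable functions $h^-,h^+$, each of mass at most $S^2$, such that no two of $h_0,h^-,h^+$ share a pole, and
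\[ x-h_0-h^--h^+=P/B_1 \]
in lowest terms, where all roots of $P$ are rational and $\equiv0\pmod4$. The pair $(P,B_1)$ is tame. Its exponents are those of $(A_0,B_0)$, except at finitely many primes $p>n^4$, where $e_p=n$.
\end{theorem}

The function $h^+$ will be a ladder with integer coefficients. The function $h^-$ will be a reflected ladder with integer coefficients in a shifted variable $x-\gamma$. We start with a real solution and make its coefficients integral a few at a time, keeping control of the zeros.

\subsection{Tame pairs}

\begin{lemma}\label{lem:tame}
Let $(A,B)$ be tame with exponent $e$ at $p$, and let $\Gamma\in x^{-1}\Z_p[[x^{-1}]]$. Then $A-B\Gamma$ has exactly $e$ zeros with $|x|_p>1$. They are distinct elements of $\Q_p$ of absolute value $p$. If $\Pi$ is the monic polynomial with these roots, then
\[ (A-B\Gamma)/\Pi\in x^{\deg A-e}\bigl(1+x^{-1}\Z_p[[x^{-1}]]\bigr). \]
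\end{lemma}
\begin{proof}
Since $1/(\gamma+y)\in p\Z_p[[py]]$, the series $\gamma^{e-\deg A}(A-B\Gamma)(\gamma+y)$ has coefficients in $\Z_p$ tending to zero, and is congruent to $\bar A$ modulo $p$. Hensel's lemma gives $e$ distinct zeros $\alpha\in\gamma+\Z_p$. The series $p^ex^{-\deg A}(A-B\Gamma)\in\Z_p[[x^{-1}]]$ is therefore divisible by $\prod_\alpha(x^{-1}-\alpha^{-1})$, which is a unit of $\Z_p$ times $p^ex^{-e}\Pi$. This proves the displayed formula, and the formula excludes further zeros.
\end{proof}

\subsection{Deformations that preserve zeros}

In this subsection we use normalized units, also for $L$ and $\eta$. Let $k=\deg A_0$. The symbol $C_0$ denotes constants that may depend on $h_0$, $\ep$ and $S$, but not on $n$. Put
\[ J=\{-n,\dots,-1\}\cup\{1,\dots,n^2\},\qquad W_j=\ep^{|j|}\,(|j|-1)!^{-2/F}. \]
A \emph{state} is a Stieltjes function $h=\sum_{j\in J}w_j/(x-z_j)$, with $z_j=j+d_j$, whose \emph{coordinates}
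\[ \log(w_j/W_j),\qquad\log(-jd_j/W_j) \]
are real and lie in $(-1/2,1/2)$. We write $h=h^-+h^+$ according to the sign of $j$. The state is \emph{good} if $r=x-h_0-h$ vanishes on $J$.

For $j\in J$ let $\mathcal D_j$ be the closed disc about $j$ of radius $1/10$ if $j<L/2$, and of radius $\eta/4$ otherwise. Let $\mathcal D_j'$ be the concentric disc of half the radius. If $L$ is large in terms of $\eta$, then for all $n$ and all states,
\begin{equation}\label{eq:discs}
|h_0|\le\ep|j|\ \text{ on }\mathcal D_j,\qquad z_j\in\mathcal D_j',\qquad h=O(\ep)\ \text{ outside }\textstyle\bigcup_j\mathcal D_j' .
\end{equation}
This is how we choose $L$. With $y_j=j-h_0(j)$, Lemma~\ref{lem:quot} shows that
\begin{equation}\label{eq:start}
h=\Bigl(\sum_{j\in J}\frac{W_j}{x-j}\Bigr)\Big/\Bigl(1+\sum_{j\in J}\frac{W_j/y_j}{x-j}\Bigr)
\end{equation}
is a state with coordinates $O(\ep)$. It is good, since $h(j)=y_j$.

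For a good state, $r$ has $k$ real zeros $\zeta_1,\dots,\zeta_k$ besides the points of $J$. By \eqref{eq:discs} and Rouch\'e's theorem, $j$ is the only zero in $\mathcal D_j$. So the $\zeta_i$ lie outside these discs and satisfy $|\zeta_i-h_0(\zeta_i)|\le1$. Also, any two zeros of $r$ are separated by a pole. Hence there is $K_0$, independent of $n$ and of the state, such that the $\zeta_i$ lie in $[-K_0,K_0]$ and are at distance at least $1/K_0$ from each other, from the discs $\mathcal D_j'$, and from the poles of $h_0$. An \emph{anchor set} is any set of $k$ real numbers having these properties with $2K_0$ in place of $K_0$.

We denote tangent vectors to the space of states by dots. The \emph{speed} of a tangent vector is the largest absolute value of the derivative of a coordinate.

\begin{lemma}\label{lem:flow}
Let $n$ be large, let $1\le t\le n$, and let $\Xi$ be empty or an anchor set. Let $a_j,s_j$ $(-t\le j<0)$, $b$, and $\beta_\xi$ $(\xi\in\Xi)$ be real numbers with $|a_j|,|s_j|,|b|/t!,|\beta_\xi|\le\beta$. At a given state put
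\[ v=\sum_{-t\le j<0}\Bigl(\frac{a_j}{x-z_j}+\frac{w_js_j}{(x-z_j)^2}\Bigr). \]
There is a tangent vector, depending smoothly on the state and on these numbers, such that:
\begin{enumerate}
\item $\dot h(j)=0$ for $j\in J$, and $\dot h(\xi)=\beta_\xi$ for $\xi\in\Xi$;
\item $\dot z_j=s_j$ for $-t\le j<0$, and $\dot z_j=0$ for $j<-t$;
\item $\dot h^-=v+O(x^{-t-1})$ and $\dot h^+=bx^{-t}+O(x^{-t-1})$;
\item the speed is at most $C_0C^tt^{6t/F}\beta$, and the factor $C_0$ may be omitted if $\Xi$ is empty.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\psi=\prod_{j\in J}(x-j)/(x-z_j)$, and let $\psi_j$ be the product without its $j$th factor. Within $1/4$ of $j$ we have $\psi_j=1+O(\ep)$ and $\psi_j'=O(\ep)$. For any $\phi=\sum_{j\in J}c_j/(x-z_j)$ the equation $\dot h=\psi\phi$ defines a tangent vector with $\dot h=0$ on $J$. Comparing polar parts gives
\begin{equation}\label{eq:tangent}
w_j\dot z_j=d_jc_j\psi_j(z_j),\qquad
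\dot w_j=c_j\psi_j(z_j)+d_jc_j\psi_j'(z_j)+d_j\psi_j(z_j)\sum_{l\ne j}\frac{c_l}{z_j-z_l}.
\end{equation}
So its speed is $O(\max|c_j|/W_j)$. We construct $\phi=\phi_0+\phi_1+\phi_2+\phi_3$. Write $\kappa=|\Xi|$, $X=\prod_{\xi\in\Xi}(x-\xi)$ and $U_s=\prod_{j=1}^s(x-z_j)$. We use Lemma~\ref{lem:interp} throughout, for the poles on either side of 0, and absorb factors $t^{O(\kappa)}$ into $C_02^t$.

Let $\phi_0$ have residues $w_js_j/(d_j\psi_j(z_j))=O(t\beta)$ at $z_j$, $-t\le j<0$. The remaining three terms will have poles only at $z_j$ with $j>0$, so (2) holds.

Next,
\[ v/\psi-\phi_0=\sum_{l\in J}\frac{\alpha_l}{x-l},\qquad\alpha_l=-\frac{d_lv(l)}{\psi_l(l)}. \]
Here $\alpha_l=O(t\beta)$ for $-t\le l<0$, and $\alpha_l=O(t\beta\ep^{|l|})$ otherwise. Let $\ell_1,\dots,\ell_t$ be the Lagrange polynomials of $z_1,\dots,z_t$, and let $\phi_1$ have residue $\sum_l\alpha_l\ell_i(l)+b/U_t'(z_i)$ at $z_i$. These residues are at most $C^t\beta$, and
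\begin{equation}\label{eq:infty}
\psi(\phi_0+\phi_1)=v+bx^{-t}+O(x^{-t-1}).
\end{equation}

Choose $\phi_2=f_2/U_{t+\kappa}$, with $\deg f_2<\kappa$, so that $\psi(\phi_0+\phi_1+\phi_2)$ takes the values $\beta_\xi$ on $\Xi$. We have $|1/\psi(\xi)|\le C_0$ and $|U_{t+\kappa}(\xi)|\le C_0C^tt!$, so $|f_2(\xi)|\le C_0C^tt!\,\beta$. Hence the residues of $\phi_2$ are at most $C_0C^t\beta$.

The function $\psi(\phi_0+\phi_1+\phi_2)-v$ has at most a simple pole at each $z_j$ with $j<0$. By \eqref{eq:tangent}, its residue $\pi_j$ is at most $C_0C^t\beta$ for $j\ge-t$, and at most $C_0C^t\beta\ep^{|j|}$ for $j<-t$. Take $\phi_3=X^2f_3/U_{2t+2\kappa}$ with $\deg f_3<t$. This preserves (1), and since $\phi_2$ and $\phi_3$ are $O(x^{-t-1})$, equation \eqref{eq:infty} also holds for $\phi$. Thus (3) is equivalent to
\[ \sum_{j<0}\sigma_jf(z_j)f_3(z_j)=-\sum_{j<0}\pi_jf(z_j)\quad\text{whenever }\deg f<t,
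\qquad\sigma_j=\frac{d_j\psi_j(z_j)X(z_j)^2}{U_{2t+2\kappa}(z_j)} . \]
All $n$ numbers $\sigma_j$ are positive, so there is a unique solution $f_3$. To bound it, take $f=f_3$ and let $\mu=\max_{-t\le j<0}|f_3(z_j)|$. The right side is at most $C_0C^t\beta\mu$. For $-t\le j<0$ we have $1/\sigma_j\le C_0C^tt^{2t/F}(2t)!$. Therefore $\mu\le C_0C^tt^{2t/F}(2t)!\,\beta$, and the residues of $\phi_3$ are at most $C_0C^tt^{2t/F}\beta$.

Finally, $c_j=0$ unless $|j|\le2t+2\kappa$, and in that range $1/W_j\le C_0C^tt^{4t/F}$. This proves (4).
\end{proof}

\subsection{The proof of Theorem~\ref{thm:rational}}\label{sec:proof}

We return to the original units, and put $T=n/10$. Let $h^-=\rho^-/q^-$ with $q^-$ monic of degree $n$.

\paragraph{Step 1: the leading coefficients.}
Given $\gamma\in\Q$, the three \emph{quantities of level $t$} are the coefficient of $y^{n-t}$ in $q^-(y+\gamma)$, the $t$th moment of $h^-(y+\gamma)$, and the $t$th moment of $h^+$. We first show how to make them integers without changing the lower levels.

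In normalized units we must change them by numbers $b_1,b_2,b_3$ of absolute value at most $S^{-t}$. Let $V=\prod_{-t\le j<0}(x-z_j)$ and $s_j=-b_1/V'(z_j)$. Then moving the poles at these rates gives $\dot q^-/q^-=b_1/V$. Put
\[ a_j=b_2/V'(z_j)-\sum_{-t\le l<0}w_ls_l\,\ell_j'(z_l), \]
where the $\ell_j$ are the Lagrange polynomials of the roots of $V$. Then $v=b_2x^{-t}+O(x^{-t-1})$. Apply Lemma~\ref{lem:flow} with $b=b_3$ and $\beta_\xi=0$. By Lemma~\ref{lem:interp} and Cauchy's estimate we may take $\beta=(C/S)^t/t!$. For large $S$ the resulting vector field has speed at most $C_0100^{-t}$, or $100^{-t}$ if $\Xi$ is empty. Its flow for time 1 makes the required changes, fixes the lower levels and the values of $h$ on $\Xi$, and keeps the state good. The flow exists as long as the coordinates stay away from $\pm1/2$.

Choose $t_0$ with $C_0\sum_{t>t_0}100^{-t}<1/10$, and then a small $\delta>0$ to be specified below. Both are independent of $n$. For large $n$, choose disjoint sets $\PP_1,\dots,\PP_k$ of primes in $(n^4,2n^4)$, of size independent of $n$, and integers $0<a_p<p$, such that for each $i$ the set $\bigcup_{p\in\PP_i}(4a_p/p+4\Z)$ comes within $\delta$ of every real number. Put
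\[ \PP=\bigcup_i\PP_i,\qquad D=\prod_{p\in\PP}p,\qquad\gamma=\sum_{p\in\PP}\frac{4a_p}{p}. \]
For large $n$ these primes divide neither $N$ nor any denominator of $A_0$ or $B_0$.

Start from \eqref{eq:start}, and make levels $1,\dots,t_0$ integral with $\Xi$ empty. For each extra zero $\zeta_i$ of the resulting $r$, choose $p_i\in\PP_i$ and $\xi_i\in4a_{p_i}/p_i+4\Z$ within $\delta$ of $\zeta_i$. If $\delta$ is small, the $\xi_i$ form an anchor set $\Xi$ after normalization, and $|r(\xi_i)|\le C_0\delta$. Apply Lemma~\ref{lem:flow} with $t=t_0$, $v=0$, $b=0$, and $\beta_\xi$ equal to the present value of $r(\xi)$. Flowing for time 1 makes $r$ vanish on $\Xi$ and fixes levels $1,\dots,t_0$. We take $\delta$ so small that this moves the coordinates by less than $1/10$. Then make levels $t_0+1,\dots,T$ integral, using this $\Xi$.

The coordinates never exceed $O(\ep)+1/99+2/10<1/3$ in absolute value, so all these flows exist. We now have a good state whose first $T$ levels are integral, and whose extra zeros are $\xi_1,\dots,\xi_k$. Let $m_1,\dots,m_T\in\Z$ be the first moments of $h^+$.

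\paragraph{Step 2: completing $h^-$.}
From now on, asymptotic notation refers to $n\to\infty$ with $h_0$ and the constants fixed. In this step write $q(y)=q^-(y+\gamma)$ and $\rho(y)=\rho^-(y+\gamma)$. Their coefficients in degrees at least $n-T$ are integers. Put
\[ y_i=\xi_i-\gamma,\qquad Y_i=\frac{A_0(\xi_i)}{B_0(\xi_i)}-\sum_{t=1}^Tm_t\xi_i^{-t}. \]
Then $y_i$ is $p_i$-integral, $|y_{i'}|_{p_i}=p_i$ for $i'\ne i$, and $|Y_i|_{p_i}=p_i$.

\begin{claim}\label{cl:left}
There are $\tilde q,\tilde\rho\in\Z[y]$, with $\tilde q$ monic of degree $n$ and $\deg\tilde\rho<n$, such that all residues of $(\tilde q-q)/q$ and $(\tilde\rho-\rho)/q$ are at most $n^{-n/10+o(n)}$, and:
\begin{enumerate}
\item[(a)] $\tilde q$ has $n$ distinct roots in $\FF_p$ for every $p\in\PP$;
\item[(b)] $\tilde\rho(y_i)/\tilde q(y_i)-Y_i\in p_i^{T+1}\Z_{p_i}$ for every $i$;
\item[(c)] $\tilde q$ and $\tilde\rho$ are coprime modulo 2, and have no common irreducible factor of degree at least 2 modulo any prime $\ell\notin\PP$.
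\end{enumerate}
\end{claim}
\begin{proof}
Let $M=D\prod_{\ell\le n}\ell=n^{o(n)}$, the product being over primes. We first prescribe $\tilde q$ and $\tilde\rho$ modulo $M$, keeping the coefficients in degrees at least $n-T$.

The number of monic irreducible polynomials of degree $n$ over $\FF_\ell$ with prescribed coefficients of $y^{n-1},\dots,y^{n-T}$ is $\ell^{n-T}/n+O(\ell^{n/2})$, with an absolute implied constant \cite{hsu,cohen}. So we can require $\tilde q$ to be irreducible modulo each prime $\ell\le n$.

For $p\in\PP$ we require $\tilde q$ to have $n$ distinct roots in $\FF_p$, one of which is $y_i$ if $p=p_i$. By Newton's identities, we need $n$ distinct elements, one of them given, with prescribed first $T$ power sums. Weil's bound \cite{weil} says that $|\sum_{x\in\FF_p}e^{2\pi if(x)/p}|\le T\sqrt p\le p^{3/4}$ when $1\le\deg f\le T$. By Fourier inversion, $s\ge n-3$ independent uniform elements have any prescribed first $T$ power sums with probability $p^{-T}+O(p^{-s/4})=(1+o(1))p^{-T}$. Choose the $n-1$ free elements at random. Conditioning on a coinciding pair, the probability of having the right power sums and a repetition is $O(n^2p^{-T-1})$. So a choice without repetitions exists.

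By prescribing its constant term, we require $\tilde\rho$ to be non-zero modulo each $\ell\le n$, and $\tilde\rho(y_i)\equiv1\pmod{p_i}$. Now (a) holds, and so does (c) for $\ell\le n$. Lemma~\ref{lem:round}, scaled by $M$, meets all these congruences with residues at most $2M/T!=n^{-n/10+o(n)}$.

The remaining corrections are multiples of $M$, of degree at most $k+1$, with coefficients at most $n^{4T+o(n)}$. Since $|q'|\ge(n-1)!$ at the roots of $q$, they change the residues by at most $n^{-3n/5+o(n)}$.

The polynomial $\Omega_i=\prod_{i'\ne i}(Dy-Dy_{i'})\in\Z[y]$ vanishes at $y_{i'}$ for $i'\ne i$, and $\Omega_i(y_i)$ is a $p_i$-adic unit. Adding multiples of the $M\Omega_i$, with multipliers at most $p_i^{T+3}$, we arrange that
\[ \tilde\rho(y_i)\equiv1,\qquad\tilde q(y_i)\equiv1/Y_i\pmod{p_i^{T+3}}. \]
This gives (b).

It remains to obtain (c) for $\ell\nmid M$. We use a sieve in the style of Ekedahl \cite{ekedahl}. Let $\Omega=\prod_i(Dy-Dy_i)$, and replace $\tilde\rho$ by $\tilde\rho+M\Omega\cdot(ay+a')$, with $a,a'$ independent and uniform in $\{1,\dots,n^5\}$. This preserves what we have achieved. Modulo $\ell$, a non-linear irreducible factor of $\tilde q$ is coprime to $M\Omega$, so it divides the new polynomial for at most one pair $(a,a')$ modulo $\ell$. There are at most $n/2$ such factors. Hence the probability of failure at some prime $\ell\le n^5$ is at most $2n\sum_{\ell>n}\ell^{-2}=o(1)$.

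For larger primes, consider the integer polynomial
\[ Z(a)=\prod_{\alpha\ne\alpha'}\bigl(\tilde\rho(\alpha)\Omega(\alpha')-\tilde\rho(\alpha')\Omega(\alpha)+Ma(\alpha-\alpha')\Omega(\alpha)\Omega(\alpha')\bigr). \]
The product is over ordered pairs of distinct roots of $\tilde q$, and $\tilde\rho$ is the polynomial before replacement. As $\tilde q$ is irreducible, $Z$ is non-zero, of degree less than $n^2$. A failure at $\ell$ gives two common roots modulo $\ell$, and eliminating $a'$ shows that $\ell\mid Z(a)$. If $Z(a)\ne0$, then it has $O(n^3)$ prime factors above $n^5$, because $|Z(a)|\le n^{O(n^3)}$. Each excludes at most $n/2$ values of $a'$. So the probability of failure at a prime above $n^5$ is $O(n^4/n^5)$, and a suitable pair $(a,a')$ exists.
\end{proof}

By Lemma~\ref{lem:quot}, the poles and weights of $\tilde\rho(x-\gamma)/\tilde q(x-\gamma)$ differ from those of $h^-$ by at most $n^{-n/10+o(n)}$. Take these differences as $s_j$ and $a_j$ in Lemma~\ref{lem:flow}, with $t=n$ and $b=\beta_\xi=0$. Then $\dot h^--v$ has at most $n$ simple poles and is $O(x^{-n-1})$, so it is zero. The speed is at most $n^{-n/10+6n/F+o(n)}=o(1)$. After time 1 we have a good state, with the same $\xi_i$ and $m_1,\dots,m_T$, in which
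\[ h^-(x)=\tilde\rho(x-\gamma)/\tilde q(x-\gamma). \]
The function $-h^-(\gamma-x)$ is a ladder with integer coefficients. So $h^-$ is realizable, by Theorem~\ref{thm:ladder} and Remark~\ref{rem:shift}. We will not change it again.

Write $x-h_0-h^-=A/B$, where
\[ A=A_0q^--B_0\rho^-,\qquad B=B_0q^-,\qquad n':=\deg A=n+k . \]
These polynomials are coprime, and the roots of $A$ are real and lie in $[-Sn-C_0,C_0]$. The pair $(A,B)$ is tame. At $p\notin\PP$ its exponent and reduction are those of $(A_0,B_0)$. At $p\in\PP$, both $q^-$ and $\rho^-$ have type $(n,n)$, so the exponent is $n$ and $\bar A=\tilde q\bmod p$. Moreover, for every prime $\ell$, with $e=e_\ell$,
\begin{equation}\label{eq:linear}
\begin{gathered}
\text{every common irreducible factor of $\ell^eA$ and $\ell^eB$ modulo $\ell$ is linear,}\\
\text{and it equals $x$ if $\ell=2$.}
\end{gathered}
\end{equation}
Indeed, scale $B_0$ and $q^-$ to be $\ell$-primitive. Factors of $B_0$ have the stated form, because its roots are rational and $\equiv2\pmod4$. If $\ell\in\PP$, then $\ell^nq^-$ is a non-zero constant modulo $\ell$. If $\ell\notin\PP$, a common factor not dividing $B_0$ divides both $q^-$ and $\rho^-$, and Claim~\ref{cl:left}(c) applies.

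\paragraph{Step 3: further moments of $h^+$.}
Now write $h^+=\rho/q$ with $q$ monic. Put $\la_j=Sj$ for $1\le j\le n^2$, and
\[ \Lambda=\prod_{i=1}^k(x-\xi_i)\prod_{j=1}^n(x+Sj),\qquad E_s=\prod_{j=1}^s(x-\la_j). \]
We know all zeros of $r$, so for $m=n^2$ we have
\begin{equation}\label{eq:main}
Aq-B\rho=\Lambda E_m .
\end{equation}
Let $\nu=\rho/E_m=h^+\cdot q/E_m$. Its residue at $\la_j$ is $\la_j(\la_j-z_j)(1+O(\ep))$, with an absolute implied constant. This lies between $W_j(\la)/2$ and $2W_j(\la)$. The function $\nu$ determines everything:
\[ \rho=\nu E_m,\qquad q=\frac{(\Lambda+B\nu)E_m}{A},\qquad h^+=\frac{A\nu}{\Lambda+B\nu}. \]
We may append further points $\la_j$, increasing $m$, and add to $\nu$ any function $As/E_m$ that vanishes at infinity, where $s$ is a polynomial. These formulas then still define a polynomial solution of \eqref{eq:main}, with $q$ monic of degree $m$. Adding a function of the form $bx^{-t}+O(x^{-t-1})$ increases the $t$th moment of $h^+$ by $b$, and fixes the earlier moments.

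By Claim~\ref{cl:left}(b), $A(\xi_i)/B(\xi_i)-\sum_{t\le T}m_t\xi_i^{-t}$ lies in $p_i^{T+1}\Z_{p_i}$. As $1/\xi_i$ is a uniformizer at $p_i$, we can extend $m_1,\dots,m_T$ to an integer sequence such that $\Gamma=\sum_{t\ge1}m_tx^{-t}$ satisfies
\begin{equation}\label{eq:digits}
A(\xi_i)-B(\xi_i)\Gamma(\xi_i)=0\quad\text{in }\Q_{p_i}\qquad(1\le i\le k).
\end{equation}
The only constraint on each successive $m_t$ is its residue class modulo $p_1\cdots p_k$.

Let $T'=\lfloor n^{3/2}\rfloor$. For $t=T+1,\dots,T'$ in turn, add $bA/E_{n'+t}$ to $\nu$, with $0\le b<D$ chosen so that the $t$th moment of $h^+$ becomes an integer $m_t$ in the required class. Here $n'+t\le12t$, and $|A(\la_j)|\le(C_0t)^{n'}$ for $j\le n'+t$. By Lemma~\ref{lem:interp}, the residues at these $\la_j$ change by at most $DC_0^tt^{-t}$. By \eqref{eq:W}, this is at most $t^{-t/2}W_j(\la)$ for large $n$. The total relative change is $o(1)$. For $t>T'$ choose any $m_t$ in the required class, without changing $\nu$.

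\paragraph{Step 4: the remaining zeros.}
For each prime $\ell$ with $e_\ell>0$, Lemma~\ref{lem:tame} gives $e_\ell$ zeros $\alpha\in\Q_\ell$ of $A-B\Gamma$ with $|\alpha|_\ell=\ell$. If $\ell=p_i$, one of them is $\xi_i$, by \eqref{eq:digits}. For each of the other zeros choose its own index $j>n^2$, and an integer $0<a<\ell$, such that
\[ \la_j=Sj+4a/\ell \]
is very close to $\alpha$ in $\Q_\ell$. This is possible because $\ell$ is odd and $S$ is a power of two. Put $\la_j=Sj$ for all other $j>n^2$. Let $m$ exceed all the chosen indices, and put $P=\Lambda E_m$. All roots of $P$ are rational and $\equiv0\pmod4$. For each $\ell$, exactly $e_\ell$ of them are not $\ell$-integral.

If the approximations are close enough, then for each $\ell$ there is $\Gamma_\ell\in x^{-1}\Z_\ell[[x^{-1}]]$ such that
\begin{equation}\label{eq:local}
\Gamma_\ell=\Gamma+O(x^{-T'-1}),\qquad A-B\Gamma_\ell\text{ vanishes at these $e_\ell$ roots of $P$.}
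\end{equation}
To see this, add to $\Gamma$ the combination of $x^{-T'-1},\dots,x^{-T'-e_\ell}$ that interpolates $A/B-\Gamma$ at these roots. The $\alpha$ are distinct and $B(\alpha)\ne0$, so its coefficients tend to zero as the roots approach the $\alpha$.

We also need weights at the new points. With $U=E_{n'+T'}$, add to $\nu$ the function
\[ \sum_{n^2<l\le m}W_l(\la)\,\frac{A(x)\,U(\la_l)}{A(\la_l)\,U(x)\,(x-\la_l)}=O(x^{-T'-1}). \]
It has residue $W_l(\la)$ at each new $\la_l$. For $j\le n'+T'$ we have $|A(\la_j)|\le|A(\la_l)|$. So, by Lemma~\ref{lem:interp}, its residue at $\la_j$ is at most
\[ \sum_{l>n^2}S^2(2\ep)^l\,16^{n'+T'}2^{l+1}\le2^{-n^2}=o(W_j(\la)). \]
Thus, for every large $m$, we have a real solution of the linear system
\begin{equation}\label{eq:system}
q\text{ monic of degree }m,\qquad Aq-B\rho=P,\qquad\rho-\Gamma q=O(x^{m-T'-1}),
\end{equation}
for which the residues of $\rho/E_m$ lie between $W_j(\la)/3$ and $3W_j(\la)$.

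\begin{claim}
If $m$ is large enough, then \eqref{eq:system} has a solution with $q,\rho\in\Z[x]$.
\end{claim}
\begin{proof}
This is a finite linear system with rational coefficients. By the Smith normal form, it suffices to solve it over $\Z_\ell$ for every prime $\ell$. Let $e=e_\ell$ and $I=A\Z_\ell[x]+B\Z_\ell[x]$. Write $P=\Pi P_0$, where $\Pi$ is the monic polynomial of the $e$ non-integral roots.

We first show that $P\in I$. For all but finitely many $\ell$, we have $e=0$ and the resultant of $A$ and $B$ is a unit, so $I=\Z_\ell[x]$. For each remaining $\ell$ the ring $\Z_\ell[x]/(\ell^eA,\ell^eB)$ is finite, since $A$ and $B$ are coprime and $\ell^eB$ is non-zero modulo $\ell$. By \eqref{eq:linear} its maximal ideals have the form $(\ell,x-a)$, with $a=0$ if $\ell=2$. Each of them contains $x-\la_j$ for infinitely many integral $\la_j$. So $P_0$ is zero in this ring when $m$ is large. Since $\ell^e\Pi\in\Z_\ell[x]$, we get $P\in I$.

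Next, every element of $I$ of degree less than $n'$ equals $Af_1-Bf_2$, with $f_1,f_2\in\Z_\ell[x]$ of degree bounded in terms of $A$ and $B$ only. For each exceptional prime this holds because these elements form a finitely generated $\Z_\ell$-module. For the other primes it is B\'ezout's identity.

By \eqref{eq:local} and Lemma~\ref{lem:tame},
\[ \Phi:=P/(A-B\Gamma_\ell)\in x^m\bigl(1+x^{-1}\Z_\ell[[x^{-1}]]\bigr). \]
Let $q_0$ and $\rho_0$ be the polynomial parts of $\Phi$ and $\Gamma_\ell\Phi$. Then
\[ P-Aq_0+B\rho_0=A(\Phi-q_0)-B(\Gamma_\ell\Phi-\rho_0) \]
has degree less than $n'$ and lies in $I$. Write it as $Af_1-Bf_2$ as above. If $m$ is large, $q=q_0+f_1$ and $\rho=\rho_0+f_2$ solve \eqref{eq:system}.
\end{proof}

\paragraph{Step 5: completing $h^+$.}
The homogeneous solutions of \eqref{eq:system} are the pairs $(q,\rho)=(Bs,As)$ with $\deg s\le m-n'-T'-1$. In particular our real solution differs from an integer solution by such a pair. Let $D_*=n^{O(n)}$ be a common denominator of the coefficients of $A$ and $B$, and round $s$ to $D_*\Z[x]$ by Lemma~\ref{lem:round}. This gives an integer solution for which the residue of $\rho/E_m$ at $\la_j$ has changed by at most
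\[ \frac{2D_*(C_0b)^{n'}}{(b-1)!},\qquad b=\max(j,\,n'+T'+1)\ge n^{3/2}. \]
This is $b^{-b+o(b)}$, which by \eqref{eq:W} is $o(W_j(\la))$, uniformly in $j$ and $m$. So the new residues $\nu_j$ lie between $W_j(\la)/4$ and $4W_j(\la)$.

Evaluating \eqref{eq:main} at $\la_j$ shows that
\[ \frac q{E_m}=1+\sum_j\frac{\nu_jB(\la_j)/A(\la_j)}{x-\la_j}, \]
and $A(\la_j)/B(\la_j)$ lies between $\la_j/2$ and $2\la_j$. By Lemma~\ref{lem:quot}, the function $h^+=\rho/q$ has poles $z_j=\la_j+O(\nu_j/\la_j)$ and weights $\nu_j(1+O(\ep))$. It follows that $W_j(z)=W_j(\la)(1+O(\ep))$. All three implied constants are absolute. Hence $h^+$ is a ladder with integer coefficients, and it is realizable by Theorem~\ref{thm:ladder}.

The poles of $h^+$ avoid those of $h_0$. For $j\le n^2$ they lie in the discs of \eqref{eq:discs}, as $L$ is large, and for $j>n^2$ they lie beyond all poles of $h_0$. The masses of $h^\pm$ are at most $S^2$, by \eqref{eq:W}. Finally,
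\[ x-h_0-h^--h^+=\frac{Aq-B\rho}{Bq}=\frac P{Bq} \]
is in lowest terms, since the left side has a pole at each root of $Bq$ and these roots are simple. As $q,\rho\in\Z[x]$, the pair $(P,Bq)$ is tame, with the same exponents and reductions as $(A,B)$. This completes the proof of Theorem~\ref{thm:rational}.\qed

\section{State transfer on trees}\label{sec:trees}

We now build the tree from the leaves $u$ and $v$ towards the midpoint of the path between them, applying Theorem~\ref{thm:rational} at each vertex on the way.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $0\le i<d/2$ we construct a rooted tree $G_i$ with a rational potential, and with Green function $g=B/P$ in lowest terms, such that:
\begin{enumerate}
\item every vertex has at most $3N^2S^2$ children;
\item all roots of $P$ are rational and $\equiv0\pmod4$;
\item $(P,B)$ is tame, and $(2^{d/2-i}e_p)^2<p$ for every prime $p$;
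\item there is a childless vertex $u$ at distance $i$ from the root $o$, such that $\1_u$ lies in the cyclic subspace spanned by $\1_o,H\1_o,H^2\1_o,\dots$.
\end{enumerate}
Let $G_0$ be a single vertex with potential 0.

Given $G_i$, put $\kappa=1$ if $i+1<d/2$, and $\kappa=2$ if $i+1=d/2$. By (2), the roots of $P(x-2)$ are at distance at least some $\eta\in(0,1]$ from $S\Z$. Let $L$ be given by Theorem~\ref{thm:rational}. Choose integers
\[ c_1\equiv2\pmod S,\qquad c_2\equiv c_1\pmod{N^2S}, \]
so that $P(x-c_1)$ and $P(x-c_2)$ are coprime and all their roots exceed $L$. For each prime with $e_p>0$, we also require that $c_2-c_1$ is not a difference of two roots of $\bar P$ in $\FF_p$, equal roots included. This is possible by the Chinese remainder theorem, since $e_p^2<p$ and $p\nmid N^2S$. Put
\[ h_0=\frac{\kappa\,g(x-c_1)+(N^2-\kappa)\,g(x-c_2)}{N^2}
=g(x-c_2)+\kappa\,\frac{g(x-c_1)-g(x-c_2)}{N^2}. \]
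Then $x-h_0=A_0/B_0$ in lowest terms, with $B_0=P(x-c_1)P(x-c_2)$.

The pair $(A_0,B_0)$ is tame. At a prime dividing $N$ it is integral, because
\[ B(x-c_1)P(x-c_2)-B(x-c_2)P(x-c_1) \]
is divisible by $c_1-c_2$ over $\Z_p$. At any other prime the exponent is $2e_p$, and the reduction $\bar A_0(y)=\bar P(y-c_1)\bar P(y-c_2)$ has distinct roots in $\FF_p$. The other hypotheses of Theorem~\ref{thm:rational} are clear. Apply that theorem with $n\ge2^d$.

Form $G_{i+1}$ by joining a new root $o$, with potential 0, to the roots of the following trees: $\kappa$ copies of $G_i$ with the potential raised by $c_1$; $N^2-\kappa$ copies with the potential raised by $c_2$; and the trees realizing $h^-$ and $h^+$. By \eqref{eq:rec}, its Green function is $1/(x-h_0-h^--h^+)$. So (1), (2) and (3) hold for $G_{i+1}$.

Let $\mathcal K$ be the cyclic subspace of the new root. It contains $\sigma=\sum_y\1_y$, where $y$ runs over the children of $o$. Let $H'$ be $H$ with the row and column of $o$ set to zero. The range of $H-H'$ is spanned by $\1_o$ and $\sigma$, so $\mathcal K$ is invariant under $H'$. The eigenvalues of $H'$ that occur in $\1_y$ are the poles of $g_y$. The poles of $g(x-c_1)$ occur only for the first $\kappa$ children. Hence a polynomial in $H'$ maps $\sigma$ to the sum of $\1_y$ over these children. By (4) for $G_i$, the space $\mathcal K$ then contains the sum of the $\kappa$ corresponding copies of $\1_u$. When $\kappa=1$, this is (4) for $G_{i+1}$.

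In the last step $\kappa=2$. The two copies $u,v$ of the distinguished vertex are leaves at distance $d$. We have $\1_u+\1_v\in\mathcal K$, and the eigenvalues of $H$ on $\mathcal K$ are the poles of the new Green function, which are $\equiv0\pmod4$. The vectors negated by exchanging the two copies of $G_i$ form an invariant subspace containing $\1_u-\1_v$. On it, $H$ acts as the Hamiltonian of $G_i$ plus $c_1$. By (2) and (4) for $G_i$, all eigenvalues occurring in $\1_u-\1_v$ are therefore $\equiv2\pmod4$.

Lemma~\ref{lem:pst} gives perfect state transfer between $u$ and $v$. The same holds for $NH=A_G+NQ$, at an odd multiple of $\pi/(2N)$. The maximum degree is at most $\Delta=3N^2S^2+1$.
\end{proof}

\section{Graph products}

Suppose two graphs with potentials have perfect state transfer at the same time. By \cite[Theorem 5.1]{kly}, so does their Cartesian product with the sum of the two potentials, between the corresponding pairs of vertices. Distances and maximum degrees add under this product.

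\begin{proof}[Proof of Corollary~\ref{cor:all}]
Theorem~\ref{thm:main} covers even $d$. Let $G'$ consist of two adjacent vertices $u',v'$ with potential 0, both joined to $2(N^2-1)$ independent vertices with potential $-3$. All edges have weight 1. The vector $\1_{u'}-\1_{v'}$ has eigenvalue $-1$. The vector $\1_{u'}+\1_{v'}$ lies in an invariant plane on which the Hamiltonian has matrix
\[ \begin{bmatrix}1&2\sqrt{N^2-1}\\2\sqrt{N^2-1}&-3\end{bmatrix}, \]
with eigenvalues $-1\pm2N$. So $G'$ has perfect state transfer between $u'$ and $v'$ at every odd multiple of $\pi/(2N)$. This settles $d=1$. For odd $d\ge3$, take the product of $G'$ with the tree constructed for distance $d-1$. We may take $\Delta'=\Delta+2N^2$.
\end{proof}

We do not know whether maximum degree 3 suffices in Theorem~\ref{thm:main}, or whether that theorem also holds for odd $d$.

\begin{thebibliography}{99}

\bibitem{babai} L.~Babai, On Lov\'asz' lattice reduction and the nearest lattice point problem, \emph{Combinatorica} 6 (1986), 1--13.

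\bibitem{bose} S.~Bose, Quantum communication through an unmodulated spin chain, \emph{Phys. Rev. Lett.} 91 (2003), 207901.

\bibitem{casaccino} A.~Casaccino, S.~Lloyd, S.~Mancini and S.~Severini, Quantum state transfer through a qubit network with energy shifts and fluctuations, \emph{Int. J. Quantum Inf.} 7 (2009), 1417--1427.

\bibitem{christandl} M.~Christandl, N.~Datta, T.~C.~Dorlas, A.~Ekert, A.~Kay and A.~J.~Landahl, Perfect transfer of arbitrary states in quantum spin networks, \emph{Phys. Rev. A} 71 (2005), 032312.

\bibitem{cohen} S.~D.~Cohen, Explicit theorems on generator polynomials, \emph{Finite Fields Appl.} 11 (2005), 337--357.

\bibitem{trees} G.~Coutinho, E.~Juliano and T.~J.~Spier, No perfect state transfer in trees with more than 3 vertices, arXiv:2305.10199.

\bibitem{decorated} G.~Coutinho, E.~Juliano and T.~J.~Spier, The spectrum of symmetric decorated paths, arXiv:2305.09406.

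\bibitem{ekedahl} T.~Ekedahl, An infinite version of the Chinese remainder theorem, \emph{Comment. Math. Univ. St. Paul.} 40 (1991), 53--59.

\bibitem{godsil} C.~Godsil, When can perfect state transfer occur?, \emph{Electron. J. Linear Algebra} 23 (2012), 877--890.

\bibitem{hsu} C.-N.~Hsu, The distribution of irreducible polynomials in $\FF_q[t]$, \emph{J. Number Theory} 61 (1996), 85--96.

\bibitem{kay} A.~Kay, The perfect state transfer graph limbo, arXiv:1808.00696.

\bibitem{kly} M.~Kempton, G.~Lippner and S.-T.~Yau, Perfect state transfer on graphs with a potential, arXiv:1611.02093.

\bibitem{kly2} M.~Kempton, G.~Lippner and S.-T.~Yau, Pretty good state transfer in graphs with an involution, arXiv:1702.07000.

\bibitem{lippnershi} G.~Lippner and Y.~Shi, Fast state transfer via loop weights, arXiv:2601.20237.

\bibitem{salez} J.~Salez, Every totally real algebraic integer is a tree eigenvalue, arXiv:1302.4423.

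\bibitem{weil} A.~Weil, On some exponential sums, \emph{Proc. Natl. Acad. Sci. USA} 34 (1948), 204--207.

\end{thebibliography}

\end{document}
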